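\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Star chromatic number via entropy compression]{On the star chromatic number via entropy compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper vertex colouring of a graph is a \emph{star colouring} if no path on four vertices receives only two colours.
Fertin, Raspaud and Reed proved in 2004 that $O(\Delta^{3/2})$ colours suffice for every graph of maximum degree $\Delta$,
and that some graphs need $\Omega(\Delta^{3/2}/\sqrt{\log\Delta})$ of them.
Later work improved the constant in the upper bound.
We close the gap by showing that $O(\Delta^{3/2}/\sqrt{\log\Delta})$ colours always suffice.
It follows that the largest star chromatic number of a graph of Euler genus $g$ is $\Theta(g^{3/5}/(\log g)^{1/5})$,
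which closes the corresponding gap left by Mohar and \v{S}pacapan.
The proof applies entropy compression to the rounds of a weighted random process in the spirit of Johansson.
\end{abstract}

\maketitle

\section{Introduction}
The two shortest repetitions that may occur in a sequence have the forms $aa$ and $abab$.
A vertex colouring of a graph $G$ in which neither appears along a path is called a \emph{star colouring},
because any two of its colour classes induce a forest of stars.
The \emph{star chromatic number} $\chi_s(G)$ is the smallest number of colours in such a colouring.
The notion goes back to Gr\"unbaum~\cite{Grunbaum}, and it arises also in the estimation of sparse Hessian matrices~\cite{ColemanMore}.

How large can $\chi_s(G)$ be if $G$ has maximum degree $\Delta$?
Fertin, Raspaud and Reed~\cite{FRR} derived the bound $\lceil20\Delta^{3/2}\rceil$ from the Lov\'asz Local Lemma.
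Using random graphs, they also proved that there are graphs of maximum degree $\Delta$ with
\begin{equation}\label{lower}
\chi_s(G)=\Omega\big(\Delta^{3/2}/\sqrt{\log\Delta}\big).
\end{equation}
The upper bound was lowered to $4.34\Delta^{3/2}+1.5\Delta$ by Ndreca, Procacci and Scoppola~\cite{NPS},
and to $2\sqrt2\Delta^{3/2}+\Delta$ by Esperet and Parreau~\cite{EP}.
Recent work on related colourings under forbidden subgraph conditions can be found in~\cite{Chuet,LYS}.
For general graphs the logarithmic gap has remained.
It reappears for graphs of Euler genus $g$, where Mohar and \v{S}pacapan~\cite{MS} placed the maximum of $\chi_s$
between $\Omega(g^{3/5}/(\log g)^{1/5})$ and $O(g^{3/5})$.

The bound of Esperet and Parreau comes from \emph{entropy compression}.
This method originates in the work of Moser and Tardos~\cite{MT}. It was brought to nonrepetitive sequences by Grytczuk, Kozik and Micek~\cite{GKM},
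and to facial paths of plane graphs by Przyby\l o~\cite{Prz}, whose scheme we follow.
One makes random choices, erases a half of every repetition that appears, and keeps a record of the erasures.
A run that never ends would have too short a record.
With uniformly random colours as the input, this works only while a new colour is expected to create a bounded number of repetitions,
that is, down to about $\Delta^{3/2}$ colours.
We shall instead feed the procedure with whole batches of colour classes, drawn from distributions that adapt to the earlier batches.
This leads to the following.

\begin{theorem}\label{main}
Every graph $G$ of maximum degree at most $\Delta$, where $\Delta\geq2$, satisfies
$$\chi_s(G)=O\big(\Delta^{3/2}/\sqrt{\log\Delta}\big).$$
\end{theorem}

By~\eqref{lower} this is optimal up to the constant. The question for surfaces is settled as a consequence.

\begin{theorem}\label{genus}
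The maximum of $\chi_s(G)$ over the graphs $G$ of Euler genus at most $g$, where $g\geq 2$, is $\Theta\big(g^{3/5}/(\log g)^{1/5}\big)$.
\end{theorem}

Several ingredients are borrowed.
Treating pairs with many common neighbours separately is due to Alon, McDiarmid and Reed~\cite{AMR}.
Martingale weights controlled by their entropy, and random multipliers that cancel the effect of triangles, are ideas of Johansson~\cite{Joh1,Joh2}.
Martinsson and Steiner~\cite{MaSt} used such weights to sample a single independent set, as we do in Section~\ref{class}.
The random partition in Section~\ref{conflict} is of the type introduced by Linial and Saks~\cite{LS}.
The difficulty that triangles cause here resembles the one in colouring $K_r$-free graphs, whose resolution was recently announced in~\cite{OpenAI}.
We use no result from that preprint.

Theorem~\ref{main} is proved in the second section. In the third we deduce Theorem~\ref{genus} and comment on the method.

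\section{The Algorithm}
Fix a sufficiently small absolute constant $c>0$, and put $\beta=c/20$, $A=15000$ and $K=4Ae^{14}/\beta$.
We may assume that $\Delta$ is large in terms of these. Set
$$L=\ln\Delta,\qquad C=\big\lceil K\Delta^{3/2}/\sqrt L\big\rceil,\qquad \tau=\sqrt{\Delta L},\qquad P=\Delta^c/C.$$
We shall show that $\chi_s(G)\leq8C$.
We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\leq\Delta^{O(c)}Y$, where the constant in the exponent does not depend on $c$.
This notation absorbs all powers of $L$.

A pair $e=\{u,v\}$ of distinct vertices is \emph{close} if their distance is at most $2$.
Let $M_e$ be the set of common neighbours of $u$ and $v$, and let $t_e=t_{uv}=|M_e|$. Then $\sum_{e\ni v}t_e\leq\Delta^2$.
Two disjoint pairs $e,e'$ \emph{conflict} if $e$ meets $M_{e'}$ and $e'$ meets $M_e$.
Equivalently, their vertices alternate along a path on four vertices.
So a proper colouring is a star colouring exactly when no two monochromatic pairs conflict.
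A pair $e$ conflicts with at most $2t_e\Delta$ others, and there are at most $2\Delta^3$ conflicts $(e,e')$ in which $e$ contains a given vertex.

\subsection{Randomized description}
We create colour classes one at a time. Each new class kills the pairs that conflict with a pair inside it.
Every pair carries a weight, which drops to zero when the pair is killed and otherwise rises, so that its expectation is preserved.
Later classes contain a pair with probability at most proportional to its weight.
We can go on as long as the entropy of the weights at every vertex is a small multiple of $CL$.
The rate at which this entropy grows is the total weight of conflicts, which is initially about $\Delta^3/C\approx CL/K^2$.

The danger comes from three mutually conflicting pairs. One of them kills the other two together, and so the weight of their conflict grows on average.
We counter this by two artificial random changes of the weights.
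\emph{Sign signals} cancel the effect for all but a small fraction of such triangles.
\emph{Boost signals} prevent the remaining triangles from gaining weight.

The classes are drawn in rounds. A round may go wrong somewhere in the graph, and entropy compression provides an outcome that is good everywhere.
When only about a $1/L$ fraction of every neighbourhood is left, the same method completes the colouring.

\subsection{The conflict graph}\label{conflict}
We divide the close pairs into \emph{special} and \emph{ordinary} ones. Let $\Gamma$ be the graph of conflicts on the ordinary pairs.
Denote by $\Gamma(e)$ the neighbourhood of $e$ in $\Gamma$, and by $k_4(e)$ the number of copies of $K_4$ containing $e$.
A clique of $\Gamma$ is \emph{at} a vertex $v$ of $G$ if one of its pairs contains $v$.

\begin{observation}\label{static}
The division can be made so that the following hold.
\begin{itemize}
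\item[(a)] All edges of $G$ are special, every vertex is in at most $2C/K$ special pairs, and $t_e\leq\tau$ for every ordinary $e$.
\item[(b)] $k_4(e)\leq\Delta^{22/5}$ for every ordinary $e$, and $\sum_{e\ni v}k_4(e)\lesssim\Delta^{29/5}$ for every $v$.
\item[(c)] Every ordinary pair $e_0$ has a random function $\sigma_{e_0}:\Gamma(e_0)\to[-1,1]$, all of whose values have mean $0$, with the following property.
Call a triangle of $\Gamma$ \emph{resolved} if $\E\,\sigma_{e_0}(e)\sigma_{e_0}(e')\leq-1/10$ for every labelling $e_0,e,e'$ of its pairs.
Then there are at most $C^3/L$ unresolved triangles at every vertex.
\end{itemize}
\end{observation}

\begin{proof}
First declare a close pair $e$ special if $t_e>\tau$, or if for some $1\leq\ell\leq L$ its vertices are joined by more than $\Delta^{\ell-7/5}$ walks of length $\ell$.
This includes all edges, and puts every vertex in at most $\Delta^2/\tau+L\Delta^{7/5}$ special pairs.
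Now $\Gamma$ has maximum degree at most $2\tau\Delta$, so there are $O(\Delta^4\tau)$ triangles at every vertex.

Call a clique $e_1,e_2,\ldots$ of $\Gamma$ \emph{aligned} if we can write $e_i=\{v_i,b_i\}$ so that $e_i\cap M_{e_j}=\{v_i\}$ for all $i\neq j$.
In a non-aligned clique on three or more pairs some $e_i$ is \emph{split}:
one of its vertices lies in $M_{e_j}$ and the other in $M_{e_l}$, with $j\neq l$.
Given $e_j$ and $e_l$, this leaves at most $\tau^2$ choices for $e_i$.

We count cliques with a given vertex $r\in e_1$.
There are $O(\Delta^3\tau^2)$ triangles in which $e_2$ or $e_3$ is split.
If $e_1$ is split, say with $r\in M_{e_2}$, we choose $e_2\subseteq N(r)$, then $e_3\in\Gamma(e_2)$, and then the other vertex of $e_1$ in $M_{e_3}$.
This again gives $O(\Delta^3\tau^2)$ triangles.
A non-aligned $K_4$ arises from a triangle at $r$ by adding a split pair, or from a non-aligned triangle at $r$ by adding any pair.
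So there are $O(\Delta^4\tau^3)$ of these.

Consider an aligned $K_4$. The vertices $v_3$ and $b_3$ are joined by at most $\Delta^{8/5}$ walks of length $3$.
Hence at most $\Delta^{4/5}$ neighbours $b_4$ of $v_3$ have $t_{b_3b_4}\geq\Delta^{4/5}$.
Choosing the triangle $e_1e_2e_3$, then $v_4\in M_{e_1}$, and then $b_4$, we get $O(\Delta^{24/5}\tau^2)$ cliques with $t_{b_3b_4}\geq\Delta^{4/5}$.
Suppose that $t_{b_3b_4}<\Delta^{4/5}$, and note that $v_1$ and $v_2$ are common neighbours of $b_3$ and $b_4$.
If $r=v_1$, choose $b_3,b_4,v_2,b_1,b_2$ in this order. If $r=b_1$, choose $v_2,b_3,b_4,v_1,b_2$.
Finally choose $v_3,v_4\in M_{e_1}$. Both cases give at most $\Delta^{24/5}\tau^2$ cliques.

Thus there are $O(\Delta^{29/5}L)$ copies of $K_4$ at $r$.
We now declare special also the pairs lying in more than $\Delta^{22/5}$ copies.
This adds $O(\Delta^{7/5}L)$ special pairs at every vertex, and (a) and (b) follow.

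For (c), put $\kappa=L^{-4}$. Call two vertices, possibly equal, \emph{akin} if they have at least $\kappa^6\Delta$ common neighbours.
For an edge $va$ let $W_{va}=N(v)\cap N(a)$.
The edge is \emph{clean} if at most $\kappa^5\Delta^2$ ordered pairs in $W_{va}$ are not akin.
For a fixed $v$, a pair that is not akin lies in fewer than $\kappa^6\Delta$ sets $W_{va}$.
So at most $\kappa\Delta$ edges at $v$ are not clean.

A \emph{block} of $v$ is a subset of $N(v)$ of size at least $\kappa\Delta$, each member of which is akin to at least two thirds of its members.
Fix a maximal family of disjoint blocks of $v$. It has at most $1/\kappa$ members.
Call two of them \emph{adjacent} if there are at least $\kappa^4\Delta^2/2$ akin pairs between them.
For $b\in N(v)$ let $H_b$ be the block in the family that contains $b$.
For $a\in N(v)$ let $B_a$ be a block in the family that has at least $\kappa^2\Delta$ vertices in $W_{va}$.
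Either may be undefined.

Let $va$ be clean. Call $b\in W_{va}$ \emph{typical for $(v,a)$} if $H_b$ is defined and has at least $\kappa^2\Delta$ vertices in $W_{va}$.
Then $H_b$ and $B_a$ are equal or adjacent.
Fewer than $2\kappa\Delta$ vertices of $W_{va}$ lie outside the blocks of the family.
Otherwise we could discard from them the at most $\kappa^3\Delta$ vertices that fail to be akin to more than $\kappa^2\Delta$ members of $W_{va}$, and obtain a further block.
Hence all but $3\kappa\Delta$ vertices of $W_{va}$ are typical.

We claim that if $\{a,b\}\subseteq N(v)$ is ordinary and $B_a,H_b$ are defined, then their distance $d$ in the graph of blocks exceeds $\sqrt L$.
Any two vertices of one block are both akin to at least $\kappa\Delta/3$ vertices, so they are joined by at least $\kappa^{13}\Delta^3/3$ walks of length $4$.
Step from $a$ into $B_a$, and then alternate such walks with walks of length $2$ between akin vertices of adjacent blocks.
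We obtain at least $\kappa^{O(d+1)}\Delta^{\ell-1}$ walks of length $\ell=6d+5$ from $a$ to $b$.
For $d\leq\sqrt L$ this would make the pair special, which proves the claim.

Go through the blocks of $v$ in a fixed order.
Each block draws an independent radius $\rho\geq0$ with $\Pr(\rho\geq i)=2^{-i}$, and forms a part from all unassigned blocks within distance $\rho$ of it.
Two adjacent blocks get into the same part with probability at least $1/2$, since the first ball that reaches one of them contains both with at least this probability.
Two blocks at distance more than $\sqrt L-1$ do so with probability $O(2^{-\sqrt L/2}/\kappa)=o(1)$.
Give the parts independent uniform signs $\pm1$. Let $s_v(B)$ be the sign of the part containing $B$, and let it be $0$ if $B$ is undefined.

For $e\in\Gamma(e_0)$ fix $v\in e_0\cap M_e$ and $a\in e\cap M_{e_0}$, write $e=\{a,b\}$, and set
$$\sigma_{e_0}(e)=\tfrac12\big(s_v(B_a)-s_v(H_b)\big).$$
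Suppose that $e_0$, $e=\{a,b\}$ and $e'=\{a',b'\}$ form an aligned triangle, so that the same $v$ serves $e$ and $e'$.
Suppose also that $va$ is clean and $b'$ is typical for $(v,a)$.
Then $\E\,s_v(B_a)s_v(H_{b'})\geq1/2$, while $\E\,s_v(H_b)s_v(B_{a'})\geq0$.
By the claim, both $\E\,s_v(B_a)s_v(B_{a'})$ and $\E\,s_v(H_b)s_v(H_{b'})$ are $o(1)$.
Therefore $\E\,\sigma_{e_0}(e)\sigma_{e_0}(e')\leq-1/8+o(1)$.

So an aligned triangle is resolved if $v_1v_2$ and $v_1v_3$ are clean, $b_3$ is typical for $(v_1,v_2)$ and $(v_2,v_1)$, and $b_2$ is typical for $(v_3,v_1)$.
Given $r\in e_1$, choose the path $b_1v_2v_1$ in at most $2\Delta^2$ ways, then $v_3\in M_{e_1}$, and then $b_2$ and $b_3$.
Requiring one of the conditions to fail saves a factor $O(\kappa)$; for the edge $v_1v_3$ we exchange the indices $2$ and $3$.
In all there are $O(\kappa\Delta^4\tau+\Delta^3\tau^2)\leq C^3/L$ unresolved triangles at $r$.
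\end{proof}

\subsection{A single colour class}\label{class}
A \emph{state} consists of a partial colouring with a set $U$ of uncoloured vertices, a number $x\in[1,2L]$,
weights $h_e\in[0,\Delta^{2c}]$ on the close pairs, and a set of \emph{banned} close pairs.
We put $h_{uv}=1$ if $u=v$ or the pair is not close, and write $f_{uv}=h_{uv}-1$.
Initially nothing is coloured, $x=1$, all weights equal $1$, and the banned pairs are the special ones.

A close pair $e$ is \emph{forbidden} if it is banned, or $h_e=0$, or $h_e>\Delta^c$.
The other close pairs inside $U$ are \emph{active}.
Put $y_e=x^2h_e/C$ for active $e$, and $y_e=0$ otherwise. For active $e$ let
$$D(e)=\sum_{e'\in\Gamma(e)}y_{e'},\qquad T(e)=\sum_{\{e',e''\}}y_{e'}y_{e''},$$
where the second sum runs over the unresolved triangles $\{e,e',e''\}$.
Let $\varphi(z)=z\ln z-z+1\geq0$, with $\varphi(0)=1$. For $v\in U$ define
\begin{align*}
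\Psi_v&=x\sum_{e}\varphi(h_e)+ALx\sum_{e\text{ banned}}h_e+Ax\sum_{e\text{ active}}h_eD(e),\\
\Theta_v&=x\sum_{e\text{ active}}h_eT(e),
\end{align*}
with all sums taken over close pairs $e$ such that $v\in e\subseteq U$.
A state in which $j\leq7C$ colours have been spent is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] $\Psi_v\leq\beta e^{2j/C-14}CL$ and $\Theta_v\leq L^{j/(7C)-1}C$ for all $v\in U$.
\item[(G2)] $\sum_u|f_{uv}|\lesssim j$ for all $v$, and $\sum_uf_{uv}f_{uv'}\lesssim j\Delta^{-1/10}$ for all $v\neq v'$ with $t_{vv'}\leq\Delta^{3/4}$.
\item[(G3)] $x|N(v)\cap U|\leq\Delta+O^*(j\Delta^{-3/5})$ for all $v$.
\item[(G4)] We have a star colouring of $G-U$, and every pair inside $U$ that conflicts with a monochromatic pair is forbidden.
\end{itemize}
The exponents hidden in (G2) and (G3) are those given by Section~\ref{conc}, and they do not depend on $j$.
The initial state is good by Observation~\ref{static}, as $\Psi_v\leq2ALC/K+2A\Delta^3/C\leq4ACL/K$.

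\begin{observation}\label{oneclass}
In a good state there is a random set $S\subseteq U$ such that:
\begin{itemize}
\item[(a)] $\Pr(v\in S)=x/(6C)$ for every $v\in U$;
\item[(b)] $S$ contains no forbidden pair, and $\Pr(e\subseteq S)\leq y_e/C$ for every active $e$;
\item[(c)] $S$ is a subset of a random set that contains each vertex independently with probability at most $P$;
\item[(d)] there are independent random variables attached to the vertices such that those within distance $O(L^2)$ of $v$ decide whether $v\in S$.
\end{itemize}
\end{observation}

\begin{proof}
Every $v\in U$ starts with the value $p_v=p:=x/(3C)$, and we perform $r=\lceil L^2\rceil$ stages.
A vertex is \emph{stopped} once $p_v>P$, and its value then changes no more.
In each stage put $q_v=p_v/r$ if $v$ is not stopped, and $q_v=0$ otherwise.
Draw independent Poisson variables $\xi_v$ with means $q_v$.
Then multiply the value of each vertex $v$ that is not stopped by
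$$\mu_v=\prod_{u\in U}h_{uv}^{\xi_u}\exp(-q_uf_{uv}),$$
where $0^0=1$. We say that $v$ is \emph{proposed} in this stage if $\xi_v\geq1$.
We realise $\xi_v$ as the number of points in $[0,q_v)$ of a Poisson process on $[0,P/r)$.
The set $S$ will consist of proposed vertices, so (c) will hold.
Given the earlier stages, the Poisson generating function yields
\begin{gather*}
\E\mu_v=1,\qquad \E\,\xi_u\mu_v=q_uh_{uv},\qquad \E\,\mu_v\ln\mu_v=\sum_uq_u\varphi(h_{uv}),\\
\E\,\mu_u\mu_v=\exp\Big(\sum_wq_wf_{wu}f_{wv}\Big).
\end{gather*}
In particular each $p_v$ is a martingale.

Distinct vertices $u,v$ are \emph{linked} from the first stage in which $\sum_wq_wf_{wu}f_{wv}>1/r$ onwards.
Fix $v$ and a stage, and put $g_w=rq_wf_{wv}$. By (G2) we have $\sum_w|g_w|\lesssim1$ and $g_w\lesssim1/C$.
For each $w$ at most $\Delta^{5/4}$ vertices $w'$ have $t_{ww'}>\Delta^{3/4}$. So (G2) gives
$$\sum_u\Big(\sum_wg_wf_{wu}\Big)^2=\sum_{w,w'}g_wg_{w'}\sum_uf_{uw}f_{uw'}\lesssim C\Delta^{-1/10}+\Delta^{5/4}.$$
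Hence $v$ is always linked to $O^*(C\Delta^{-1/10})$ vertices.
While $u$ and $v$ are neither linked nor stopped, the expectation of $p_up_v$ grows by a factor of at most $e^{1/r}$ per stage.
At the beginning of every stage we therefore have
\begin{equation}\label{pairs}
\E\big[p_up_v;\ u,v\text{ neither linked nor stopped}\big]\leq ep^2.
\end{equation}

Add up the increments of $p_v\ln p_v$ over the stages. By~\eqref{pairs} and (G1), the final value of $p_v$ satisfies
$$\E\,p\,\varphi(p_v/p)=\E\,p_v\ln(p_v/p)\leq ep^2\sum_{u\in U}\varphi(h_{uv})+O^*(\Delta^{-1/10}/C)\leq\beta Lp.$$
Since $\varphi(z)\geq cLz/2$ for $z>P/p$, we get $\E[p_v;\ v\text{ stopped}]\leq2\beta p/c$.
So the expected sum of the numbers $\xi_v$ is at least $(1-2\beta/c)p$.
This sum is dominated by a Poisson variable with mean $P$, and thus $v$ is proposed with probability at least $(1-2\beta/c)p-P^2$.

Consider a close pair $\{u,v\}$ both of whose vertices are proposed, and the first stage in which either of them is.
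The pair is \emph{faulty} if $u,v$ are linked in that stage, or if both are proposed in that stage and $h_{uv}<1/2$.
The expected number of faulty pairs of the first kind at $v$ is $O^*(C\Delta^{-1/10}P^2)=o(p)$.
For the second kind it is at most $(ep^2/r)\,|\{u\in U:h_{uv}<1/2\}|=O(pL/r)=o(p)$, by~\eqref{pairs} and (G1).

Given the earlier stages, the probability that $u$ is proposed now and $v$ later is at most $\E\,\xi_u\mu_vp_v=q_uh_{uv}p_v$, and it is zero if $v$ is stopped.
By~\eqref{pairs}, the probability that $u$ and $v$ are both proposed and their pair is not faulty is thus at most
$$(2e+2e/r)p^2h_{uv}\leq6p^2h_{uv}\leq x^2h_{uv}/C^2.$$

From the proposed vertices remove all those that form a faulty or a forbidden pair with another proposed vertex. This secures (b).
By (G1), the weights of the forbidden pairs at $v$ inside $U$ add up to at most $(\beta+2\beta/c)C/x$.
So $v$ remains with probability at least $(1-8\beta/c-o(1))p\geq p/2$.
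We lower this probability to exactly $p/2$ by an independent coin at $v$, and obtain (a).
Each stage passes information over a bounded distance, which gives (d).
\end{proof}

\subsection{One round}
Start from a good state with $x<L$, and ban all active pairs with $D(e)>L$. This increases no $\Psi_v$ or $\Theta_v$.
For the rest of the round, the word `active' and the quantities $y_e$, $D(e)$ and $T(e)$ refer to the state so obtained.
In particular $D(e)\leq L$ for all active $e$. Put
$$n=\lceil C\Delta^{-1/10}\rceil,\qquad R=L^6,\qquad Q=\lceil L^{20}\rceil,\qquad k=\tfrac1{500}\ln L.$$
For conflicting active pairs $e,e'$ let $D(e,e')$ be the sum of $y_{e_0}$ over $e_0\in\Gamma(e)\cap\Gamma(e')$.
Their conflict is \emph{tight} if $D(e,e')\geq k$.

For an active pair $e_0$ we define a random function $\zeta_{e_0}$ on $\Gamma(e_0)$.
Draw $Q$ independent \emph{pivots}. Each of them equals $e_1\in\Gamma(e_0)$ with probability $y_{e_1}/L$, and is void with the remaining probability.
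For $1\leq i\leq Q$, cell $i$ consists of the members of $\Gamma(e_0)$ for which the $i$-th pivot is the first one adjacent to them.
The other members form cell $0$.
Select cell $0$ with probability $1/2$, and each other cell with probability $1/(2Q)$.
Let $\zeta_{e_0}$ be the reciprocal of this probability on the selected cell, and $0$ elsewhere.
Then $\E\,\zeta_{e_0}(e)=1$ and $\zeta_{e_0}(e)\leq2Q$.

A \emph{trial} consists of a set $S$ from Observation~\ref{oneclass} and of \emph{signals} emitted by active pairs.
A signal of $e_0$ \emph{hits} every active $e\in\Gamma(e_0)$ and offers it a multiplier. There are three kinds.
\begin{itemize}
\item A \emph{kill} signal is emitted if $e_0\subseteq S$. It offers $0$.
\item A \emph{sign} signal is emitted with probability $20y_{e_0}/C$. It offers $1+\sigma_{e_0}(e)$.
\item A \emph{boost} signal is emitted with probability $y_{e_0}/C$. It offers $R\zeta_{e_0}(e)$ if the conflict $e_0e$ is tight, and $0$ otherwise.
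\end{itemize}
The sign and boost signals, with their random functions, are independent of each other and of $S$.
A round consists of $n$ independent trials with this one distribution.

In a given trial let $m_e=1$ if $e$ is not hit.
If $e$ is hit by exactly one signal and was not hit earlier in the round, let $m_e$ be the multiplier offered.
In all other cases let $m_e=0$.
From now on, expectations within a trial are conditional on the earlier trials.

\noindent\rule{\textwidth}{.8pt}

\noindent\textbf{Algorithm 1} (one round).

\noindent\rule{\textwidth}{.5pt}

\noindent\textbf{Input:} a state prepared as above, and $n$ trials\\
\textbf{Output:} a new state\\
\hspace*{0.3cm} $x_0\leftarrow x$\\
\hspace*{0.3cm} \textbf{for} each trial in turn \textbf{do}\\
\hspace*{0.9cm} take a new colour $\alpha$\\
\hspace*{0.9cm} \textbf{for} $v\in S\cap U$ \textbf{do}\\
\hspace*{1.5cm} \textbf{if} no pair $\{u,v\}\subseteq S$ was hit in an earlier trial of the round \textbf{then}\\
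\hspace*{2.1cm} colour $v$ with $\alpha$ and remove it from $U$\\
\hspace*{0.9cm} \textbf{for} each active $e$ \textbf{do}\\
\hspace*{1.5cm} $h_e\leftarrow h_em_e/\E m_e$\\
\hspace*{0.9cm} $x\leftarrow x/(1-x_0/(6C))$\\
\hspace*{0.3cm} \textbf{end for}

\noindent\rule{\textwidth}{.8pt}

Condition (G4) is preserved for every input.
Indeed, $S$ contains no edge of $G$, and hence no two conflicting pairs.
A close pair that becomes monochromatic is active and has not been hit in the round, so it conflicts with no earlier monochromatic pair.
Its kill signal gives weight $0$ to all active pairs that conflict with it.

An ordinary pair $e$ has at most $2t_e\Delta$ neighbours in $\Gamma$, and a given vertex lies in at most $2\Delta$ of them.
Put $\pi_e=t_e\Delta^{-2}$, so that $\pi_e\lesssim1/C$ and $\sum_{e\ni v}\pi_e\leq1$.
Observation~\ref{oneclass}(c) and the union bound give the following estimates for a single trial.
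\begin{itemize}
\item[(P1)] The pair $e$ is hit with probability $O^*(\pi_e)$.
\item[(P2)] Two different signals hit $e$ and $e'$, where $e'=e$ is allowed, with probability $O^*(\pi_e\Delta^{-1/2})$.
\item[(P3)] The pair $e$ is hit and a given vertex $z$ is in $S$ with probability $O^*(\Delta^{-2})$. If $z\in e$, this probability is $O^*(\pi_e/C)$.
\end{itemize}
By (P1), $\E m_e=1+O^*(\pi_e)$. In a round each pair has at most one multiplier other than $0$ and $1$, and this is at most $2QR$.
So the weights stay below $\Delta^{2c}$. Also $x=(1+o(1))x_0\leq2L$ throughout the round.

\subsection{Expected changes}
Let $X_u=x$ if $u\in U$, and $X_u=0$ otherwise.
At the beginning of the round, $\Psi_v$ and $\Theta_v$ are sums of \emph{terms} of the forms
\begin{gather*}
X_u\varphi(h_e),\qquad ALX_uh_e,\qquad \frac AC\,h_eh_{e'}X_u\prod_{z\in e'}X_z,\qquad
\frac1{C^2}\,h_eh_{e'}h_{e''}X_u\prod_{z\in e'\cup e''}X_z,
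\end{gather*}
where $e=\{u,v\}$. During the round we let $\Psi_v$ and $\Theta_v$ denote the sums of these same terms, evaluated at the current values.
At its end they bound the quantities in (G1) from above, as no new pair becomes active.
We write $\Psi_v^0$ and $\Theta_v^0$ for their values at the beginning.

A trial \emph{touches} a conflict $(e,e')$ of active pairs, with $v\in e$, if it hits $e$ or $e'$, or if $S$ contains a vertex of $e\cup e'$ other than $v$.
Define the \emph{impact} of the trial at $v$ by
$$Y_v=|\{\text{hit pairs containing }v\}|+\frac1C\,|\{\text{touched conflicts }(e,e')\text{ with }v\in e\}|.$$
By (P1), $\E Y_v\lesssim1$.
A term of the third or fourth form is \emph{touched} if one of its conflicts $(e,e')$, $(e,e'')$ is.
Each conflict lies in $O^*(C)$ triangles.
So the terms of these two forms add up to $O^*(C)$, and those touched by a trial add up to $O^*(Y_v)$, whatever the current values are.

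A trial changes $\sum_u|f_{uv}|$ by $O^*(Y_v+1)$.
Call the history of the round \emph{calm at $v$} if, for every $z$ within distance $5$ of $v$, the impacts at $z$ so far add up to $O^*(n)$.
In that case $\sum_u\varphi(h_{uv})\lesssim\sum_u|f_{uv}|\lesssim C$.

\begin{observation}\label{drift}
After a history that is calm at $v$, the expected changes of $\Psi_v$ and $\Theta_v$ in the next trial are at most
$$\frac{\Psi_v^0+44A\Theta_v^0}{C}+O^*(\Delta^{-1/10})\quad\text{and}\quad
\frac{66k\Theta_v^0+O(L^{-4})\Psi_v^0}{C}+O^*(\Delta^{-1/10}),$$
respectively.
\end{observation}

\begin{proof}
An uncoloured vertex $z$ occurring in a term lies in $O^*(n)$ pairs hit earlier in the round.
It is therefore coloured with probability $x_0/(6C)-O^*(nP^2)$, and $X_z$ is multiplied by a factor of mean $1+O^*(\Delta^{-1/10}/C)$.
This deals with the terms of the second form, and with those of the first form in which $e$ is not active.

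\emph{Terms of the first form with $e$ active.}
The change of $\varphi(h_e)$ is $O^*(1)$ if $e$ is hit, and $O^*(\pi_e)$ otherwise.
So the $O^*(n)$ pairs hit earlier contribute $O^*(n/C)=O^*(\Delta^{-1/10})$ in total.
For any other pair, the expected change of $\varphi(h_e)$ is
$$h_e\,\E\varphi(m_e/\E m_e)=h_e\,\E\varphi(m_e)+O^*(\pi_e^2).$$
By (P3), the product of the changes of $X_u$ and $\varphi(h_e)$ has expectation $O^*(\pi_e/C)$.
Let $Z(e)$ be the sum of $y_{e_0}$ over the tight conflicts $e_0e$.
We have $\varphi\leq1$ on $[0,2]$, and $\varphi(m)\leq1+m\ln(2QR)$ on $[0,2QR]$. Since $\ln(2QR)\leq27\ln L$, (P2) gives
\begin{equation}\label{entropy}
C\cdot\E\varphi(m_e)\leq22D(e)+27RZ(e)\ln L+O^*(C\pi_e\Delta^{-1/2}).
\end{equation}

\emph{Terms of the third and fourth forms.}
Those touched earlier in the round contribute $O^*(n/C)$ in total.
Any other term equals its initial value times $1+O^*(\Delta^{-1/10})$. The trial multiplies it by $\prod_i(1+g_i)$,
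with one factor for each of its vertices and pairs.
Here $g_i=m_e-1+O^*(1/C)$ for a pair $e$. For a vertex, $g_i=O^*(1/C)$ unless that vertex is in $S$.
Expand the product.
The linear part has mean $O^*(\Delta^{-1/10}/C)$.
By (P2) and (P3), the other parts contribute $O^*(\Delta^{-2})$, except for the effect of a single signal hitting two or three pairs of the term.
A signal hitting three pairs comes from a copy of $K_4$.
By Observation~\ref{static}(b), the total contribution of such signals is $O^*(\Delta^{29/5}/C^4)=O^*(\Delta^{-1/5})$.

Let $\gamma(e,e')/C$ be the sum, over all possible signals hitting both $e$ and $e'$,
of the probability of the signal times $\E(m-1)(m'-1)$, where $m,m'$ are the multipliers it offers.
Note that $\gamma(e,e')\lesssim1$.
We have shown that, up to an overall error $O^*(\Delta^{-1/10})$, the expected change of each term is its initial value times $1/C$ times the sum of $\gamma$ over its conflicts.
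There is one such conflict for the third form, and there are three for the fourth.

Fix $e_0\in\Gamma(e)\cap\Gamma(e')$.
Its kill signal adds at most $y_{e_0}$ to $\gamma(e,e')$.
Its sign signal adds at most $-2y_{e_0}$ if the triangle $e_0ee'$ is resolved, and at most $20y_{e_0}$ in any case.
Its boost signal adds at most $y_{e_0}\big(1-iR+R^2\,\E\,\zeta_{e_0}(e)\zeta_{e_0}(e')\big)$,
where $i$ is the number of tight conflicts among $e_0e$ and $e_0e'$. Hence
\begin{equation}\label{gamma}
\gamma(e,e')\leq22D^*(e,e')-RZ(e,e')+R^2J(e,e').
\end{equation}
Here $D^*(e,e')$ is the part of $D(e,e')$ coming from unresolved triangles, $Z(e,e')$ is the part coming from the pairs $e_0$ with $i\geq1$, and
$$J(e,e')=\sum_{e_0\in\Gamma(e)\cap\Gamma(e')}y_{e_0}\,\E\,\zeta_{e_0}(e)\zeta_{e_0}(e').$$

The pair $e$ falls into cell $0$ of $e_0$ with probability at most $\exp(-QD(e,e_0)/L)$.
If $e$ and $e'$ share any other cell, its pivot forms a $K_4$ with $e_0,e,e'$.
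Since $2z\exp(-Qz/L)\leq L/Q$ for all $z\geq0$, we obtain
\begin{equation}\label{J}
J(e):=\sum_{e'\in\Gamma(e)}y_{e'}J(e,e')\leq L^{-19}D(e)+O^*(k_4(e)/C^3).
\end{equation}
Moreover $\sum_{e'}y_{e'}Z(e,e')\geq kZ(e)$, by the definition of tightness. So~\eqref{gamma} yields
$$\sum_{e'\in\Gamma(e)}y_{e'}\gamma(e,e')\leq44T(e)-RkZ(e)+L^{-7}D(e)+O^*(k_4(e)/C^3).$$
Multiply this by $A$ and add~\eqref{entropy}. As $Ak\geq27\ln L$, the cost of the boosts is cancelled.
What remains, apart from the errors, is at most $23D(e)+44AT(e)$.
Multiplying by the initial value of $xh_e/C$ and summing over $e\ni v$, we get the bound for $\Psi_v$.

For $\Theta_v$, consider an unresolved triangle $ee'e''$ of active pairs, and the sum of $22D^*-RZ$ over its three sides.
This sum is always at most $66L$.
It is at most $0$ if some side has $RZ\geq66L$, and at most $66k$ if no side is tight.
Any other triangle can be labelled so that $e''$ is an end of a tight side.
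Then $e''$ is counted in $Z(e,e')$, which is less than $66L/R$.
So the products $y_{e'}y_{e''}$ of these other triangles add up to at most $66LD(e)/R$.
Altogether, the sum of $y_{e'}y_{e''}\big(\gamma(e,e')+\gamma(e,e'')+\gamma(e',e'')\big)$ over the unresolved triangles containing $e$ is at most
$$66kT(e)+\frac{(66L)^2}{R}D(e)+R^2\Big(LJ(e)+\sum_{e'\in\Gamma(e)}y_{e'}J(e')\Big).$$
By~\eqref{J} and Observation~\ref{static}(b), $J(e')\leq L^{-18}+O^*(\Delta^{-1/10})$.
Hence the last expression is at most $66kT(e)+O(L^{-4})D(e)+O^*(k_4(e)/C^3)$. Summing as before completes the proof.
\end{proof}

\subsection{Concentration}\label{conc}
We use Freedman's inequality~\cite{Freedman} in the following form.
Let $W_1,\ldots,W_n$ be an adapted sequence with $|W_i|\leq b$, whose conditional second moments always add up to at most $V$.
Then $\sum_iW_i$ differs from the sum of the conditional means by $\lambda$ or more with probability at most $2\exp(-\lambda^2/(2V+2b\lambda))$.

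\begin{observation}\label{round}
Suppose that $j+n\leq7C$, and fix a vertex $v$.
With probability at least $1-\exp(-\Delta^{c/2})$, the conditions \emph{(G1)--(G3)} concerning $v$ hold after the round, with $j+n$ in place of $j$.
\end{observation}

\begin{proof}
In a given trial let $W$ consist of $S$ and the vertices of all pairs that emit a signal.
Call the trial \emph{sparse} if every $z$ within distance $10$ of $v$ satisfies
\begin{gather*}
|N(z)\cap W|\lesssim1,\qquad \sum_{e\ni z,\ e\text{ emits}}t_e\lesssim\Delta^{1/2},\qquad
|\{u\in S:\{u,z\}\text{ is close}\}|\lesssim\Delta^{1/2}.
\end{gather*}
By Observation~\ref{oneclass}(c), each of these quantities is dominated by a sum of independent nonnegative variables.
Both the mean of that sum and its summands obey the stated bound.
By the Chernoff bound, a trial is sparse with probability at least $1-\exp(-\Delta^c)$.

We claim that in a sparse trial $Y_z\lesssim\Delta$ for all $z$ within distance $5$ of $v$.
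For $w\in W$ let $O_w$ be the union of the sets $M_e$ over the emitting pairs $e\ni w$. Then $|O_w|\lesssim\Delta^{1/2}$ near $v$.
Every hit pair has the form $\{a,b\}\subseteq N(w)$ with $w\in W$ and $a\in O_w$.
So $z$ and each of its neighbours lie in $O^*(\Delta)$ hit pairs.
Choosing $b$, $w$ and $a$ in this order, we also see that $N(z)$ contains $O^*(\Delta^{3/2})$ hit pairs.
Now view a conflict $(e,e')$ with $z\in e$ as a path on four vertices.
\begin{itemize}
\item There are $O^*(\Delta^2)$ such paths with a vertex other than $z$ in $S$.
\item There are $O^*(\Delta\cdot\tau\Delta)$ with $e$ hit.
\item There are $O^*(\Delta^{3/2}\cdot\Delta)$ with $e'$ hit and $z$ an inner vertex.
\item There are $O^*(\Delta\cdot\Delta\cdot\tau)$ with $e'$ hit and $z$ an end.
\end{itemize}
The claim follows.
The impacts of different trials are independent and have mean $O^*(1)$.
So with probability $1-\exp(-\Omega(\Delta^c))$ all trials are sparse and the history stays calm at $v$.
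This already gives the first part of (G2).

We follow the quantities
$$\Psi_v,\qquad\Theta_v,\qquad \frac C\Delta\sum_{u\in N(v)}X_u,\qquad I_{v'}=\sum_uf_{uv}f_{uv'},$$
where $v'\neq v$ is within distance $4$ of $v$ and $t_{vv'}\leq\Delta^{3/4}$. For more distant $v'$ the last sum vanishes.
After a calm history, the expected changes of the first two are bounded in Observation~\ref{drift}.
That of the third is $O^*(\Delta^{-1/10})$, by the first paragraph of its proof.

The weights are martingales. So the expected change of $I_{v'}$ is $O^*(1/C)$ plus $O^*(1)$ times the expected number of $u$ such that $\{u,v\}$ and $\{u,v'\}$ are both hit.
Hits by two different signals account for $O^*(\Delta^{-1/2})$, by (P2).
Let us count the choices of $u$ and an ordinary pair $e_0$ that conflicts with both pairs.
If a vertex of $e_0$ is adjacent to both $v$ and $v'$, there are $O(t_{vv'}\Delta^2)$ choices.
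Otherwise $e_0$ consists of a neighbour of $v$ and a neighbour of $v'$, and $u\in M_{e_0}$. This gives at most $\Delta^2\tau$ choices.
Each signal has probability $O^*(\Delta^{-3})$, so the expected change of $I_{v'}$ is $O^*(\Delta^{-1/4})$.

After a calm history, a sparse trial changes the first three quantities by $O^*(Y_v+\Delta^{1/2})$, and $I_{v'}$ by $O^*(Y_v+Y_{v'}+1)$.
These changes are $O^*(\Delta)$, and their second moments are $O^*(\Delta)$ as well.
Replace a change by $0$ if the history is not calm or the trial is not sparse.
After a calm history this alters its mean by at most $\Delta^{O(1)}\exp(-\Delta^c)$.
Apply Freedman's inequality with $\lambda=n\Delta^{-1/10}$, $b\lesssim\Delta$ and $V\lesssim n\Delta$.
The probability of a deviation by $\lambda$ is at most $\exp(-\Delta^{1/5-O(c)})$.

Outside all these exceptional events we obtain (G2) and (G3). With $\delta=n/C$, and using (G1) for the old state, we also get
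$$\Psi_v\leq(1+\delta)\Psi_v^0+O(\delta C),\qquad \Theta_v\leq(1+66k\delta)\Theta_v^0+O(\delta CL^{-3}).$$
In the round, the bound on $\Psi_v$ in (G1) grows by the factor $e^{2\delta}$, and it is of order $CL$.
The bound on $\Theta_v$ grows by the factor $L^{\delta/7}$, and it is at least $C/L$.
As $66k=0.132\ln L<\frac17\ln L$, condition (G1) is preserved.
\end{proof}

\subsection{Erasing and recording}
The number of vertices of $G$ is not bounded in terms of $\Delta$, so Observation~\ref{round} cannot be combined with a union bound.
Here entropy compression enters. We state it in a form that serves both for the rounds and for the last uncoloured vertices.

\begin{observation}\label{compression}
Let $\omega_1,\ldots,\omega_m$ be independent random variables.
Consider finitely many events, called \emph{flaws}, each determined by a specified nonempty set of these variables.
Suppose that for every flaw $F$ and each of its variables $\omega_i$ we are given a set $H(F,i)$ of at most $s$ variables of $F$, including $\omega_i$,
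such that $F$ has probability at most $p(F)$ whatever the values outside $H(F,i)$ are.
If for every $i$ the sum of $p(F)$ over the flaws involving $\omega_i$ is at most $1/(4s)$, then some assignment of values avoids all flaws.
\end{observation}

\begin{proof}
As the input, take an infinite sequence of independent samples of each variable. Start with no variable assigned.
In each step give the first unassigned variable $\omega_i$ its next unused sample.
If some flaw now occurs among the assigned variables, take the first such $F$, erase the values in $H(F,i)$, and record $F$.
Otherwise record $\emptyset$.
Any new flaw involves $\omega_i$, so no flaw is present at the end of a step.
It suffices to show that the procedure can end with all variables assigned.

A record of $t$ steps determines which variables are assigned at each moment, and which samples they hold.
If it lists the flaws $F_1,\ldots,F_l$, then each of them must occur on a prescribed set of samples.
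The samples erased because of $F_1$ appear in none of the later flaws.
Integrating over them first, then over those erased because of $F_2$, and so on, we see that the record has probability at most $p(F_1)\cdots p(F_l)$.

Every initial part of a record can be continued by $\emptyset$, or by a flaw involving one known variable.
Hence the sum of $4^lp(F_1)\cdots p(F_l)$ over all records of $t$ steps is at most $(1+1/s)^t$.
On the other hand, at most $m$ variables are assigned at any time, so $l\geq(t-m)/s$.
The procedure thus lasts $t$ steps with probability at most $e^{t/s}4^{-(t-m)/s}$, which tends to $0$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}.
In a round, let $\omega_v$ comprise all random choices attached to $v$ in the $n$ trials, the signals of a pair being attached to one of its vertices.
The flaw of $v$ is the failure of the conclusion of Observation~\ref{round}.
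By Observation~\ref{oneclass}(d), it is determined by the variables within distance $O(L^2)$ of $v$.
So there is a number $s=\exp(O(L^3))$ such that every flaw has at most $s$ variables and every variable belongs to at most $s$ flaws.
We let $H(F,i)$ consist of all variables of $F$.
Since $s\exp(-\Delta^{c/2})\leq1/(4s)$, Observation~\ref{compression} provides an input for which Algorithm~1 returns a good state.

Every trial decreases $1/x$ by $(1-o(1))/(6C)$.
Repeating the rounds, we therefore reach a good state with $x\geq L$ within at most $7C$ trials.
By (G3), the graph $G[U]$ now has maximum degree at most $2\Delta/L$.
Every forbidden pair inside $U$ adds at least $x/10$ to $\Psi_v$ at each of its vertices $v$.
So by (G1), a vertex of $U$ lies in at most $10\beta C\leq C/100$ such pairs.

Apply Observation~\ref{compression} once more, with $s=2$. The variables are now the colours of the vertices of $U$, uniform on a set of $C$ new colours.
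One kind of flaw is a monochromatic forbidden pair. We erase the vertex just coloured, and $p(F)=1/C$.
The other kind is a path of $G[U]$ coloured $abab$.
As in~\cite{Prz}, we erase the half that contains the vertex just coloured. It is determined by the other half, so $p(F)=1/C^2$.
At every vertex these numbers add up to at most
$$\frac1{100}+\frac{2(2\Delta/L)^3}{C^2}<\frac18.$$
Hence $U$ has a colouring without flaws.

The resulting colouring of $G$ is proper, because the edges are forbidden pairs.
Two conflicting monochromatic pairs cannot both lie in $U$, nor both outside $U$.
If exactly one of them lay in $U$, it would be forbidden by (G4).
So we have a star colouring of $G$ with at most $8C$ colours, which proves Theorem~\ref{main}.

\section{Concluding remarks}
Let us deduce Theorem~\ref{genus}. The lower bound is proved in~\cite{MS}. For the upper bound we may assume that $g$ is large.

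First consider any graph with $O(g)$ edges.
Give private colours to its vertices of degree greater than $d=\lceil g^{2/5}(\ln g)^{1/5}\rceil$, and apply Theorem~\ref{main} to the rest.
This is a star colouring with $O(g/d+d^{3/2}/\sqrt{\ln d})=O(g^{3/5}/(\ln g)^{1/5})$ colours.

Now let $G$ have Euler genus at most $g$.
Kawarabayashi and Thomassen~\cite{KT} proved that $G$ has a set $X$ of at most $1000g$ vertices such that $G-X$ is acyclically $7$-colourable.
An acyclically $q$-colourable graph has star chromatic number at most $q(2q-1)$, see~\cite{ACKKR}. Thus $\chi_s(G-X)\leq91$.

Enlarge $X$ by repeatedly adding a vertex with at least four neighbours in the current set.
By Euler's formula, a minor of $G$ on $p$ vertices has at most $3(p+g)$ edges.
So the process stops at a set $Y$ of size $O(g)$.
Let $G'$ arise from $G[Y]$ by joining any two vertices that have a common neighbour outside $Y$.
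Each outside vertex is responsible for at most three new edges.
Hence at least a third of the new edges can be represented by distinct outside vertices, and these edges form a minor of $G$ on the set $Y$.
It follows that $G'$ has $O(g)$ edges.

Take star colourings of $G'$ and $G-Y$ with disjoint palettes.
A path coloured $abab$ from both palettes would contain an outside vertex with two neighbours of the same colour in $Y$.
These neighbours are adjacent in $G'$, so there is no such path, and Theorem~\ref{genus} follows.

We made no attempt to optimise the constant in Theorem~\ref{main}, and the one obtained is very large.
We also note that both applications of Observation~\ref{compression} could be replaced with the Local Lemma.
The logarithmic gain comes from the choice of the random input on which the erasing procedure runs.

For the acyclic chromatic number, Alon, McDiarmid and Reed~\cite{AMR} left a similar gap, between $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$ and $O(\Delta^{4/3})$.
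Our argument does not close it.
There two pairs conflict only when they are the diagonals of a $4$-cycle, and we know no analogue of parts (b) and (c) of Observation~\ref{static} for this relation.

\end{document}
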